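\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\BC{{\mathbb{C}}}
\def\BZ{{\mathbb{Z}}}
\def\BS{{\mathbb{S}}}
\def\CA{{\mathcal{A}}}
\def\CB{{\mathcal{B}}}
\def\CC{{\mathcal{C}}}
\def\CD{{\mathcal{D}}}
\def\CT{{\mathcal{T}}}
\def\R{{\mathcal{R}}}
\def\Hom{\operatorname{Hom}\nolimits}
\def\RHom{\operatorname{RHom}\nolimits}
\def\Cone{\operatorname{Cone}\nolimits}
\def\Id{\operatorname{Id}\nolimits}
\def\supp{\operatorname{supp}\nolimits}

\title{A faithful categorical action of the braid group of type $(e,e,r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We realise the non-crossing partitions of type $(e,e,r)$ as
semiorthogonal decompositions of the graded singularity category of the
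plane curve $y^e=x^{e(r-1)}$. From this we construct an action of the
complex braid group $B(e,e,r)$ on a triangulated category, which
categorifies the reflection representation of the Hecke algebra. We prove
that the action is faithful, and that it determines Garside normal forms
through a grading.
\end{abstract}

\maketitle

\section*{Introduction}

Two triangulated categories are attached to a simply-laced Dynkin diagram.
Our purpose is to construct their counterparts for the complex reflection
group $G(e,e,r)$ and its braid group $B(e,e,r)$.

The first category is the derived category of a Dynkin quiver. Its thick
subcategories correspond to the non-crossing partitions of the Weyl group
(\cite{it}, \cite{bruning}). The second is built from the zigzag algebra.
The braid group acts on it by spherical twists (\cite{st}), and this action
lifts the Burau representation. Khovanov and Seidel proved that it is
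faithful in type $A$, although the Burau representation in general is not
(\cite{ks}, \cite{bigelow}). Brav and Thomas proved faithfulness in types
$D$ and $E$, \cite{bt}. Licata and Queffelec related the two pictures, by
showing that a grading coming from the quiver measures length in the dual
braid monoid, \cite{lq}.

\vspace{3mm}

Much of this has been extended to other Coxeter groups. See \cite{hk} and
\cite{cheng} for non-crossing partitions, and \cite{jensen} and \cite{hl}
for braid group actions. These constructions all start from a Coxeter
diagram.

Apart from finitely many exceptions, the irreducible complex reflection
groups belong to the series $G(de,e,r)$. When $d\geq 2$, the braid group is
a subgroup of the Artin group of type $B_r$ (\cite{bmr}), and it inherits a
faithful action. There remain the groups $G(e,e,r)$ with $e,r\geq 3$, which
have no real root system. Bessis and Corran defined their lattice
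$NCP(e,e,r)$ of non-crossing partitions, and proved that it gives a Garside
structure on $B(e,e,r)$, \cite{bc}. They observed that its numerology is the
one familiar from cluster algebras, and proposed to look for the
corresponding representation-theoretic objects. We know of no earlier
realisation of this lattice by subcategories, nor of a faithful
categorification of the reflection representation of $B(e,e,r)$.

We provide both. The first category, $\CD$, is the graded singularity
category of the curve $y^e=x^{e(r-1)}$. The second, $\CT$, is obtained from
$\CD$ by trivial extension. For all $e\geq 2$ and $r\geq 3$, we prove the
following.
\begin{itemize}
\item The lattice $NCP(e,e,r)$ embeds in the poset of admissible
subcategories of $\CD$. Meets become intersections, and Kreweras complements
become orthogonals (Theorem \ref{lattice}).
\item The group $B(e,e,r)$ acts faithfully on $\CT$ by products of spherical
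twists. The normal form of a braid can be read from its action (Theorems
\ref{action} and \ref{normalform}, Corollary \ref{faithful}).
\item On the Grothendieck group, with scalars suitably specialised, one
recovers the Hecke deformation of the reflection representation of
$G(e,e,r)$ (Theorem \ref{burau}).
\end{itemize}
The root of unity is categorified by an autoequivalence of $\CD$ which
permutes the $e$ branches of the curve. It leads to complexes with
$\partial^e=0$, in the sense of \cite{kapranov}. Using such complexes to
categorify roots of unity is an idea of Khovanov, \cite{khovanov}; it was
applied to the classical Burau representation in \cite{qs}.

\smallskip

The first section introduces $\CD$ and computes morphisms in terms of
$e$-complexes. In the second, we attach a subcategory to each non-crossing
partition.

Section \ref{section3} contains the main step. We show that every object of
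$\CD$ has a \emph{support}, which is a non-crossing partition. For Dynkin
quivers this follows from Gabriel's classification of indecomposables. We
have no such classification, and use instead the non-vanishing of certain
quantum dimensions.

The action is constructed in section \ref{section4}, and is shown to be
faithful in section \ref{section5}. The strategy there, which is to follow
the lowest piece of a grading along a normal form, comes from \cite{bt} and
\cite{lq}. The last section deals with the Grothendieck group.

\smallskip

Our actions are homomorphisms to the group of autoequivalences up to
isomorphism. We do not treat the exceptional groups, and we do not settle
Marin's conjecture that $B(e,e,r)$ is linear (\cite{marin}).

\section*{Notations and terminology}

We fix integers $e,n\geq 2$, and set $\zeta:=\exp(2i\pi/e)$,
$B:=B(e,e,n+1)$ and $NCP:=NCP(e,e,n+1)$. We identify the group $\mu_{en}$ of
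$en$-th roots of unity with $\BZ/en\BZ$.

An element of $NCP$ is a partition of the set formed by $\mu_{en}$ and the
origin, whose parts have disjoint convex hulls and whose restriction to
$\mu_{en}$ is invariant under $p\mapsto p+n$. The order $\preccurlyeq$ is
refinement. The \emph{atoms} are:
\begin{itemize}
\item the \emph{radii} $a_p=a_{p+en}$, which join $p$ to the origin;
\item the \emph{chords} $a_{p,q}=a_{p+n,q+n}$, for $p<q<p+n$, which join
$p+jn$ to $q+jn$ for all $j$.
\end{itemize}
We identify a partition with the corresponding simple element of $B$. The
least and greatest elements are $1$ and $\Delta$, and the complement
$\overline{u}$ is defined by $u\overline{u}=\Delta$. We use the following
results of \cite{bc}.

\smallskip
\noindent (F1) $NCP$ is a lattice, each element is the join of the atoms
below it, and $u\mapsto\overline{u}$ is an anti-automorphism (Lemmas 1.17,
4.5 and 1.22).

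\smallskip
\noindent (F2) $B$ is a Garside group with lattice of simple elements $NCP$
(Theorem 5.2). Hence $B$ is presented by the simple elements, subject to the
relations $uu'=v$ which hold between them. Each $b\in B$ has a unique
\emph{normal form}
$$b=w_1\cdots w_m\Delta^k,\qquad w_i\in NCP-\{1,\Delta\},\qquad
\overline{w_i}\wedge w_{i+1}=1.$$

\noindent (F3) The products of two atoms which are simple are exactly the
words appearing in the following relations (Theorem 7.1 and the comments
after it):
$$\begin{array}{lll}
(\R_1) & a_{p,q}a_{s,t}=a_{s,t}a_{p,q} & p<q<s<t<p+n,\\
(\R_2) & a_{p,t}a_{q,s}=a_{q,s}a_{p,t} & p<q<s<t<p+n,\\
(\R_3) & a_{p,s}a_{q,s}=a_{q,s}a_{p,q}=a_{p,q}a_{p,s} & p<q<s<p+n,\\
(\R_4) & a_{p,q}a_s=a_sa_{p,q} & p<q<s<p+n,\\
(\R_5) & a_{p,q}a_p=a_pa_q=a_qa_{p,q} & p<q<p+n,\\
(\R_6) & a_pa_{p+n}=a_{p+n}a_{p+2n}. &
\end{array}$$
The decompositions of a simple element $u$ into atoms are connected by these
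relations. They have a common length $ht(u)$, and $ht(\Delta)=n+1$. Hurwitz
moves (\emph{loc. cit.}, section 6) slide a letter to the left or to the
right without changing it. So every atom below $u$ ends some decomposition
of $u$, and any two letters of a decomposition, taken in order, have a
simple product.

\smallskip
Categories are $\BC$-linear. We write
$\Hom^\bullet(X,Y):=\bigoplus_i\Hom(X,Y[i])$ and
$\CA^\perp:=\{X\mid \Hom^\bullet(\CA,X)=0\}$. Assume that all spaces
$\Hom^\bullet(X,Y)$ are finite-dimensional. A triangulated subcategory $\CA$
generated by an exceptional sequence is then thick and \emph{admissible}:
its inclusion has both adjoints (\cite{bk}). In particular, every object
lies in a functorial triangle
$$\Pi_\CA X\longrightarrow X\longrightarrow \Pi'_\CA X,\qquad
\Pi_\CA X\in\CA,\quad \Pi'_\CA X\in\CA^\perp,$$
and $\Pi'_\CA X=0$ if and only if $X\in\CA$.

\section{The singularity category}
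\label{section1}

\subsection{Modules and the twisted shift}
We consider the graded ring
$$R:=\BC[x,y]/(y^e-x^{en}),\qquad \deg x=1,\quad \deg y=n.$$
Its equation is the product of the $\ell_j:=y-\zeta^jx^n$, for
$j\in\BZ/e\BZ$. All $R$-modules are graded and finitely generated.

\begin{definition}
We denote by $\CD$ the quotient of the bounded derived category of
$R$-modules by the perfect complexes.
\end{definition}

We recall its basic properties from \cite{buchweitz} (see \cite{biy} for the
graded setting). Every object is isomorphic to a maximal Cohen-Macaulay
module, that is, a module on which $x$ is injective. If $P$ is such a module
and $X$ is any module, then $\Hom^\bullet_\CD(P,X)$ is computed by mapping a
complete free resolution of $P$ to $X$. Since the singularity is isolated,
this space is finite-dimensional.

For a module $X$, let $\Theta X$ be the module with $(\Theta X)_m=X_{m-n}$,
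where $x$ acts as before and the action of $y$ is multiplied by $\zeta$.
This defines an autoequivalence $\Theta$ of $\CD$.

For $p\in\BZ$, let $P_p$ be the module $R/\ell_0R\simeq\BC[x]$, with
generator in degree $p$. Then $\Theta^jP_p$ is $R/\ell_jR$, with generator
in degree $p+jn$. In particular $\Theta^eP_p=P_{p+en}$. For $p\leq q$, we
view $P_q$ as the submodule $x^{q-p}P_p$. When $0<q-p\leq n$, we set
$P_{p,q}:=P_p/P_q$. As $y$ acts by zero on this module, we have
\begin{equation}
\label{shift}
\Theta P_{p,q}=P_{p+n,q+n}.
\end{equation}

\subsection{Morphisms and $e$-complexes}
An \emph{$e$-complex} is a graded vector space $C=\bigoplus_{j\in\BZ}C^j$,
with an operator $\partial$ of degree $1$ such that $\partial^e=0$. It is a
direct sum of Jordan blocks of length at most $e$. We call it \emph{free} if
all blocks have length $e$. Free $e$-complexes are projective and injective.

For a module $X$ and $p\in\BZ$, we define an $e$-complex $C_p(X)$ by
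$$C_p(X)^j:=X_{p+jn},\qquad \partial:=\ell_j\ \text{ on } C_p(X)^j,$$
and we set $H_p(X):=\bigoplus_{j\in\BZ}\Hom^\bullet(\Theta^jP_p,X)$.

\begin{lemma}
\label{homs}
Set $C:=C_p(X)$. The space $\Hom^\bullet(\Theta^jP_p,X)$ is the cohomology
of
$$\cdots\longrightarrow C^j\xrightarrow{\ \partial\ }C^{j+1}
\xrightarrow{\partial^{e-1}}C^{j+e}\xrightarrow{\ \partial\ }C^{j+e+1}
\longrightarrow\cdots,$$
with $C^j$ in degree $0$. Hence $H_p(X)=0$ if and only if $C_p(X)$ is free.
\end{lemma}

\begin{proof}
The complete resolution of $R/\ell_jR$ has free terms of rank one. Its
differentials are alternately $\ell_j$ and $\ell_{j+1}\cdots\ell_{j+e-1}$.
This gives the complex. A block of length $e$ contributes no cohomology. The
last vector of a shorter block is in the kernel of $\partial$ and not in the
image of $\partial^{e-1}$.
\end{proof}

For $p\leq q$, the inclusion $P_q\subseteq P_p$ induces a map
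$H_p(X)\rightarrow H_q(X)$. It corresponds to the morphism of $e$-complexes
$x^{q-p}:C_p(X)\rightarrow C_q(X)$. When $0<q-p\leq n$, the long exact
sequence gives
\begin{equation}
\label{criterion}
\forall j,\ \Hom^\bullet(\Theta^jP_{p,q},X)=0
\quad\Longleftrightarrow\quad
H_p(X)\rightarrow H_q(X)\text{ is bijective}.
\end{equation}

\subsection{Tensor products}
The tensor product of two $e$-complexes is an $e$-complex for
$$\partial(a\otimes v):=\partial a\otimes v+\zeta^{\deg a}\,a\otimes\partial v.$$
This is the tensor product of graded modules over the Taft Hopf algebra,
generated by $\partial$ and the group-like element $K=\zeta^{\deg}$. We need
two standard consequences. First, a tensor product with a free factor is
free. Second, the square of the antipode is conjugation by $K^{\pm1}$. A
finite-dimensional $e$-complex $I$ and its dual $I^*$ therefore come with
morphisms
$$\BC\longrightarrow I^*\otimes I\longrightarrow\BC$$
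whose composite is the trace of $K^{\pm1}$ on $I$. For a block of length
$d<e$, this trace is a power of $\zeta$ times $1+\zeta+\dots+\zeta^{d-1}$,
which is non-zero. In that case $\BC$ is a direct summand of $I^*\otimes I$
(compare \cite{becar}).

\begin{lemma}
\label{tensor}
Let $J$ be a block of length less than $e$, and let
$\varepsilon:J\rightarrow J/\partial J$ be the projection. Let $A$ be an
$e$-complex. If $1_A\otimes\varepsilon$ factors through a free $e$-complex,
then $A$ is free.
\end{lemma}

\begin{proof}
Otherwise $A$ has a summand $I$ which is a block of length less than $e$.
Then $1_I\otimes\varepsilon$ factors through a free $e$-complex. So does
$1_{I^*\otimes I}\otimes\varepsilon$, and so does its retract $\varepsilon$.
But $\partial^{e-1}J=0$, so a morphism from $J$ to a free $e$-complex $C$
has its image in $\partial C$. This image is killed by every morphism
$C\rightarrow J/\partial J$. Thus $\varepsilon=0$, a contradiction.
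\end{proof}

\section{From non-crossing partitions to subcategories}
\label{section2}

For an atom $a=a_p$ (resp. $a=a_{p,q}$), we write $P_a$ for $P_p$ (resp.
$P_{p,q}$). This module is well defined up to a power of $\Theta$.

\begin{definition}
For $u\in NCP$, we denote by $\CD_u$ the triangulated subcategory of $\CD$
generated by the $\Theta^jP_a$, where $j\in\BZ$ and $a\preccurlyeq u$ is an
atom.
\end{definition}

\begin{lemma}
\label{table}
\begin{itemize}
\item[(i)] If $p'-n\leq p<p'$, then $C_p(P_{p'})$ is free. The $e$-complex
$C_p(P_p)$ is the sum of a free $e$-complex and of a block of length one in
degree $0$.
\item[(ii)] Let $p'<q'<p'+n$. If $p\in[q',p'+n-1]+n\BZ$, then
$C_p(P_{p',q'})=0$. For $p'\leq p<q'$, the $C_p(P_{p',q'})$ are blocks of
length one in degree $0$, and powers of $x$ give isomorphisms between them.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The space $C_p(P_{p'})^j$ is a line if $p+jn\geq p'$, and is zero
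otherwise. On this line $\partial=(1-\zeta^j)x^n$, which vanishes exactly
when $e$ divides $j$. The first non-zero term has $j=1$ in the first case,
and $j=0$ in the second.

(ii) The module $P_{p',q'}$ consists of one line in each degree
$p',\dots,q'-1$, and $x$ maps each line onto the next one.
\end{proof}

\begin{lemma}
\label{atoms}
Let $a$ be an atom and $P:=P_a$.
\begin{itemize}
\item[(i)] The space $\Hom^\bullet(\Theta^jP,P)$ is a line in even degree if
$j\equiv 0$ modulo $e$, a line in odd degree if $j\equiv-1$, and zero
otherwise.
\item[(ii)] There is a perfect module which has a filtration with factors
$P,\Theta P,\dots,\Theta^{e-1}P$.
\item[(iii)] The sequence $(P,\Theta P,\dots,\Theta^{e-2}P)$ is exceptional
and generates $\CD_a$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $P=P_p$, this follows from Lemmas \ref{homs} and \ref{table} (i).
For $P=P_{p,q}$, Lemma \ref{table} (ii) gives $H_q(P)=0$. Hence
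$\Hom^\bullet(\Theta^jP,P)=\Hom^\bullet(\Theta^jP_p,P)$, which is again
computed by a block of length one in degree $0$.

(ii) For a radius, filter $R$ by the ideals $\ell_0\cdots\ell_{j-1}R$. For a
chord, filter the perfect module $R/x^{q-p}R=\BC[x,y]/(x^{q-p},y^e)$ by the
powers of $y$. In both cases, place the generator in degree $p$.

(iii) The sequence is exceptional by (i). By (ii), any $e-1$ consecutive
objects $\Theta^jP$ generate the previous one and the next one.
\end{proof}

\begin{lemma}
\label{relations}
Let $a,a'$ be atoms such that $aa'$ is simple. Then
$\Hom^\bullet(\CD_a,\CD_{a'})=0$, and the subcategory generated by $\CD_a$
and $\CD_{a'}$ only depends on the product $aa'$.
\end{lemma}

\begin{proof}
The pair $(a,a')$ appears in (F3). Inspecting the list, and translating
chords by multiples of $n$ if needed, we find the following.
\begin{itemize}
\item If $a'=a_{p'}$, then all the indices of $a$ lie in $[p'-n,p'-1]$.
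\item If $a'=a_{p',q'}$, then either all the indices of $a$ lie in
$[q',p'+n-1]+n\BZ$, or $a$ is a chord with both indices in $[p',q'-1]$.
\end{itemize}
In each case, Lemma \ref{table} and (\ref{criterion}) give
$\Hom^\bullet(\Theta^jP_a,P_{a'})=0$ for all $j$. This is the first
assertion.

The second one is clear for $\R_1$, $\R_2$ and $\R_4$. For $\R_3$ and
$\R_5$, it follows from the exact sequences
$$0\rightarrow P_{q,s}\rightarrow P_{p,s}\rightarrow P_{p,q}\rightarrow 0,
\qquad 0\rightarrow P_q\rightarrow P_p\rightarrow P_{p,q}\rightarrow 0.$$
For $\R_6$, consider a $\Theta$-stable triangulated subcategory containing
$P_p$ and $P_{p+n}$. It contains $P_{p,p+n}$, hence all the
$P_{p+jn,p+(j+1)n}$ by (\ref{shift}), hence all the $P_{p+jn}$.
\end{proof}

\begin{proposition}
\label{sod}
\begin{itemize}
\item[(i)] Each $\CD_u$ is generated by an exceptional sequence of length
$(e-1)ht(u)$.
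\item[(ii)] If $u$, $u'$ and $uu'$ are simple, then
$\Hom^\bullet(\CD_u,\CD_{u'})=0$, and $\CD_u$ and $\CD_{u'}$ generate
$\CD_{uu'}$.
\item[(iii)] We have $\CD_\Delta=\CD$ and $\CD_u^\perp=\CD_{\overline{u}}$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a decomposition of $u$ into atoms. By (F3) and Lemma
\ref{relations}, the categories attached to its letters are semiorthogonal,
and the subcategory they generate does not depend on the decomposition.
Every atom below $u$ occurs in some decomposition, so this subcategory is
$\CD_u$. Together with Lemma \ref{atoms} (iii), this proves (i).
Concatenating decompositions of $u$ and $u'$ proves (ii).

The admissible subcategory $\CD_\Delta$ contains the $P_{p,p+1}$, which are
the graded shifts of the residue field. A module $X$ with
$\Hom^\bullet(X,P_{p,p+1})=0$ for all $p$ has a finite minimal free
resolution, so it is zero in $\CD$. Thus $\CD_\Delta=\CD$. The last equality
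is (ii) applied to $u\overline{u}=\Delta$.
\end{proof}

\section{The support of an object}
\label{section3}

In this section we fix an object $X$ of $\CD$, represented by a module on
which $x$ is injective. We abbreviate $C_p(X)$ and $H_p(X)$ to $C_p$ and
$H_p$. We want to show that the atoms orthogonal to $X$ are those of a
non-crossing partition. The delicate case is that of two radii which are far
apart.

\begin{lemma}
\label{key}
Let $1\leq k\leq e-2$ and $1\leq d\leq n$. If $H_p=0$ and $H_{p+kn+d}=0$,
then $H_{p+d}=0$.
\end{lemma}

\begin{proof}
Set $A:=C_{p+d}$ and $C:=C_{p+kn+d}$. Multiplication by $x^d$ embeds $C_p$
in $A$. The quotient $A'$ has $(X/x^dX)_{p+d+jn}$ in degree $j$, and its
differential is $y$, because $d\leq n$. Since $C_p$ is free, we have
$A\simeq C_p\oplus A'$. So it is enough to prove that $A'$ is free.

Let $J$ be the $e$-complex with basis $v_0,\dots,v_k$, where
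$$\deg v_i=i-k,\qquad \partial v_i=(1-\zeta^{i-k})v_{i+1}\quad(i<k),
\qquad \partial v_k=0.$$
It is a block of length $k+1<e$. We define a map of degree zero
$$\mu:A\otimes J\longrightarrow C,\qquad a\otimes v_i\longmapsto x^{in}a.$$
It is a morphism of $e$-complexes. Indeed, for $a\in A^j$,
\begin{align*}
\mu\partial(a\otimes v_i)
&=x^{in}(y-\zeta^jx^n)a+\zeta^j(1-\zeta^{i-k})x^{(i+1)n}a\\
&=(y-\zeta^{j+i-k}x^n)x^{in}a=\partial\mu(a\otimes v_i).
\end{align*}

The $e$-complex $A'\otimes J/\partial J$ has $(X/x^dX)_{p+d+(j+k)n}$ in
degree $j$, with differential $y$. Reduction modulo $x^d$ is therefore a
morphism $\rho:C\rightarrow A'\otimes J/\partial J$. The composite $\rho\mu$
kills $a\otimes v_i$ for $i>0$, and sends $a\otimes v_0$ to its class. Its
restriction to the summand $A'\otimes J$ is thus
$1_{A'}\otimes\varepsilon$. Since $C$ is free, Lemma \ref{tensor} shows that
$A'$ is free.
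\end{proof}

\begin{proposition}
\label{orthogonal}
There exists $w\in NCP$ such that, for all $u\in NCP$,
$$\Hom^\bullet(\CD_u,X)=0\quad\Longleftrightarrow\quad u\preccurlyeq w.$$
\end{proposition}

\begin{proof}
For $p\leq q$, write $p\sim q$ and $q\sim p$ when $H_p\rightarrow H_q$ is
bijective. These maps are compatible with composition, so $\sim$ is an
equivalence relation on $\BZ$. The set $Z:=\{p\mid H_p=0\}$ is empty or is
an equivalence class, and $Z+en=Z$. We have four further properties.
\begin{itemize}
\item[(a)] If $p<p'<q<q'$, with $p\sim q$ and $p'\sim q'$, then $p'\sim q$.
Indeed, $H_{p'}\rightarrow H_q$ is both surjective and injective.
\item[(b)] If $p<p'<q$, with $p\sim q$ and $p'\in Z$, then $p\in Z$. Indeed,
the bijection $H_p\rightarrow H_q$ factors through zero.
\item[(c)] If $|p-q|\leq n$, then $p\sim q\Leftrightarrow p+n\sim q+n$. This
follows from (\ref{shift}) and (\ref{criterion}).
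\item[(d)] If $p\sim p+n$, then $p\in Z$. Indeed,
$H_p\rightarrow H_{p+(e-1)n}$ is bijective by (c). On the other hand,
$g:=\ell_1\cdots\ell_{e-1}$ generates an ideal isomorphic to $R/\ell_0R$,
and $g\equiv e\,x^{(e-1)n}$ modulo $\ell_0$. So the inclusion
$P_{p+(e-1)n}\subseteq P_p$ factors through a free module, and our bijection
is zero.
\end{itemize}

Consider the equivalence relation generated by the pairs $p\sim q$ with
$|p-q|\leq n$. We call its classes \emph{cells}. By (c), translation by $n$
permutes the cells. Consecutive elements of a cell are at distance at most
$n$.

\emph{Distinct cells do not cross.} Let $p<p'<q<q'$, with $p,q$ in a cell
$E$ and $p',q'$ in a cell $E'$. By (a), $p'$ is $\sim$-equivalent to the
elements of $E$. It is within distance $n$ of one of them, so $E=E'$.

Suppose that a cell $E$ contains $p$ and $q$ with $q-p\geq n$. Then $E$
meets or crosses $E+n$, so $E=E+n$, and $E\subseteq Z$ by (d). We call such
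a cell \emph{long}. The other cells have diameter less than $n$.

\emph{If $p\in Z$ and $E$ is the cell of $p$, then $Z=E+en\BZ$.} The
inclusion $\supseteq$ is clear. Let $p'\in Z$. Modulo $en$, we may assume
that $-n<p'-p\leq(e-1)n$. If $p'-p\leq n$, then $p'\in E$. Otherwise
$p'=p+kn+d$, with $k$ and $d$ as in Lemma \ref{key}. The lemma gives
$p+d\in Z$. We also have $p+d+n\in Z$: this integer is $p'$ when $k=1$, and
when $k\geq 2$ we apply the lemma to $p+d$ and $p'=(p+d)+(k-1)n+n$. Hence
$E$ contains $p+d$ and $p+d+n$. It is long, so it contains $p'$.

The images of the cells in $\BZ/en\BZ$ form a partition of $\mu_{en}$,
invariant under $p\mapsto p+n$. It is non-crossing, since a crossing would
lift to a crossing between cells. Let $w$ be obtained by adding the origin
to the image of $Z$, or as a singleton if $Z$ is empty. If there is a long
cell, then it equals $Z$, and the convex hull of its image already contains
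the origin. Otherwise no convex hull contains the origin, and by (b) no
other part separates the origin from a point in the image of $Z$. In all
cases $w\in NCP$.

By construction, $a_p\preccurlyeq w$ if and only if $H_p=0$, and
$a_{p,q}\preccurlyeq w$ if and only if $p\sim q$. With (\ref{criterion}),
this is the required equivalence for atoms. The general case follows, since
$u$ is the join of the atoms below it.
\end{proof}

\begin{theorem}
\label{lattice}
For every object $X$ of $\CD$, there is a partition $\supp X\in NCP$ such
that $X\in\CD_u$ if and only if $\supp X\preccurlyeq u$. For all
$u,v\in NCP$, we have
$$\CD_u\cap\CD_v=\CD_{u\wedge v},\qquad \CD_u^\perp=\CD_{\overline{u}},
\qquad \CD_u\subseteq\CD_v\Leftrightarrow u\preccurlyeq v,$$
and $\CD_{u\vee v}$ is the smallest admissible subcategory containing
$\CD_u$ and $\CD_v$.
\end{theorem}

\begin{proof}
Let $w$ be as in Proposition \ref{orthogonal}. By Proposition \ref{sod}
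(iii) and (F1),
$$X\in\CD_{\overline{u}}\ \Longleftrightarrow\ u\preccurlyeq w
\ \Longleftrightarrow\ \overline{w}\preccurlyeq\overline{u}.$$
So we may take $\supp X:=\overline{w}$, and the formula for intersections
follows.

If $\CD_u\subseteq\CD_v$, then $\CD_u=\CD_{u\wedge v}$. Comparing the ranks
of the Grothendieck groups gives $ht(u)=ht(u\wedge v)$, hence
$u\preccurlyeq v$. The converse is clear. Finally, if an admissible $\CA$
contains $\CD_u$ and $\CD_v$, then
$\CA^\perp\subseteq\CD_{\overline{u}\wedge\overline{v}}=\CD_{u\vee v}^\perp$.
Hence $\CA\supseteq\CD_{u\vee v}$.
\end{proof}

{\bf \flushleft Remark.} When $e=2$, the category $\CD$ is the derived
category of a quiver of type $D_{n+1}$ (\cite{biy}), as one expects from
$G(2,2,n+1)=W(D_{n+1})$.

\section{An action of $B(e,e,n+1)$}
\label{section4}

\subsection{The category $\CT$}
Graded matrix factorisations provide a dg enhancement of $\CD$. Let
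$\Lambda$ be the dg endomorphism algebra of the sum of the terms of a full
exceptional sequence. Then $\CD$ is the category of perfect right
$\Lambda$-modules (\cite{keller}). It has a Serre functor $\BS$ (\cite{bk}).
This is the autoequivalence $-\otimes_\Lambda U$, where $U$ is a cofibrant
bimodule resolution of the linear dual of $\Lambda$.

All functors below are given by dg bimodules, and all natural
transformations by morphisms of bimodules, so their cones make sense. For
instance, if $\CA$ is generated by an exceptional sequence with sum $E$,
then $\Pi_\CA=\RHom(E,-)\otimes^{\mathbf{L}}_{\RHom(E,E)}E$.

Let $\widehat{\Lambda}:=\Lambda\oplus U$ be the trivial extension, in which
$U^2=0$. We give it a second grading, called \emph{weight}, with $\Lambda$
in weight $0$ and $U$ in weight $1$.

\begin{definition}
We denote by $\CT$ the perfect derived category of weight-graded dg right
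$\widehat{\Lambda}$-modules, and by $\langle 1\rangle$ the functor raising
weights by one.
\end{definition}

An object $M$ of $\CT$ has weight components $M_i\in\CD$, almost all zero.
Let $G$ be the restriction functor $M\mapsto(M_i)_i$, with values in
finitely supported families of objects of $\CD$. Let
$F:=-\otimes_\Lambda\widehat{\Lambda}$ be its left adjoint. Endofunctors of
$\CD$ act on families termwise, and we view $\CD$ as the families
concentrated in weight $0$. We have
$$GF=\Id\oplus\,\BS\langle 1\rangle,$$
where the first summand is the unit of the adjunction.

\subsection{Twists}
Let $\CA\subseteq\CD$ be generated by an exceptional sequence. We set
$$\Phi_\CA:=\Cone(F\Pi_\CA G\longrightarrow\Id_\CT),$$
where the arrow is the composite $F\Pi_\CA G\rightarrow FG\rightarrow\Id$.
On weight components,
\begin{equation}
\label{components}
(\Phi_\CA M)_i=\Cone\big(\Pi_\CA M_i\oplus\BS\Pi_\CA M_{i-1}
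\longrightarrow M_i\big),
\end{equation}
and the arrow is the canonical one on the first summand.

The next lemma is an instance of the factorisation of twists along a
semiorthogonal decomposition, see \cite{hs}.

\begin{lemma}
\label{compose}
Let $\CA$ and $\CB$ be generated by exceptional sequences, with
$\Hom^\bullet(\CA,\CB)=0$. Let $\CC$ be the subcategory they generate. Then
$\Phi_\CB\Phi_\CA\simeq\Phi_\CC$.
\end{lemma}

\begin{proof}
Given transformations $Q\rightarrow\Id$ and $Q'\rightarrow\Id$, the
composite $\Cone(Q'\rightarrow\Id)\circ\Cone(Q\rightarrow\Id)$ is the cone
of $Q'*Q\rightarrow\Id$, where $Q'*Q$ denotes the homotopy pushout of
$Q'\leftarrow Q'Q\rightarrow Q$.

We first apply this in $\CD$. The functor $\Pi_\CB*\Pi_\CA$ takes values in
$\CC$, and the cone of its map to the identity is $\Pi'_\CB\Pi'_\CA$. This
cone takes values in $\CB^\perp$. It also takes values in $\CA^\perp$,
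because $\CB\subseteq\CA^\perp$. So $\Pi_\CB*\Pi_\CA\simeq\Pi_\CC$,
compatibly with the maps to the identity.

Serre duality gives $\Hom^\bullet(\CB,\BS\CA)=0$, that is,
$\Pi_\CB\BS\Pi_\CA=0$. The unit $\Id\rightarrow GF$ therefore induces an
isomorphism
$$F\Pi_\CB\Pi_\CA G\stackrel{\sim}{\longrightarrow}
(F\Pi_\CB G)(F\Pi_\CA G).$$
By the triangle identities, the two maps from the right-hand side to
$F\Pi_\CB G$ and $F\Pi_\CA G$ correspond to those induced by
$\Pi_\CB\leftarrow\Pi_\CB\Pi_\CA\rightarrow\Pi_\CA$. Hence
$$(F\Pi_\CB G)*(F\Pi_\CA G)\simeq F(\Pi_\CB*\Pi_\CA)G\simeq F\Pi_\CC G,$$
compatibly with the maps to $\Id_\CT$. We conclude by taking cones.
\end{proof}

\begin{lemma}
\label{delta}
The functor $\Phi_\CD$ is an autoequivalence of $\CT$, and
$(\Phi_\CD M)_i\simeq\BS M_{i-1}[1]$.
\end{lemma}

\begin{proof}
The formula is a special case of (\ref{components}). The functor is the
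tensor product with $N[1]$, where $N$ is the kernel of the multiplication
$\widehat{\Lambda}\otimes_\Lambda\widehat{\Lambda}\rightarrow
\widehat{\Lambda}$. In weight $1$, this kernel is the copy of $U$ formed by
the elements $f\otimes1-1\otimes f$. In weight $2$, it is
$U\otimes_\Lambda U$. As a right module, $N$ is thus $FU\langle1\rangle$.
Since $U=\BS\Lambda$ generates $\CD$ as a thick subcategory, the weight
shifts of $N$ generate $\CT$.

It remains to check that left multiplication gives a quasi-isomorphism
$$\Lambda\oplus U\longrightarrow\RHom_{\widehat{\Lambda}}(N,N)
=\RHom_\Lambda(U,U)\oplus\RHom_\Lambda(U,U\otimes_\Lambda U),$$
where morphisms of all weights are taken. For $f'\in U$, we have
$f'(f\otimes1-1\otimes f)=-f'\otimes f$. So the two components are, up to
sign, the maps $\RHom(\Lambda,Y)\rightarrow\RHom(\BS\Lambda,\BS Y)$ for
$Y=\Lambda$ and $Y=U$. They are quasi-isomorphisms, as $\BS$ is an
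equivalence.
\end{proof}

For $u\in NCP$, we write $\Phi_u$, $\Pi_u$ and $\Pi'_u$ for the functors
attached to $\CD_u$.

\begin{theorem}
\label{action}
There is a right action $M\mapsto M\cdot b$ of $B$ on $\CT$ by
autoequivalences, such that $M\cdot u=\Phi_uM$ for every simple element $u$.
\end{theorem}

\begin{proof}
By Proposition \ref{sod} (ii) and Lemma \ref{compose}, we have
$\Phi_{u'}\Phi_u\simeq\Phi_{uu'}$ whenever $u$, $u'$ and $uu'$ are simple.
Every simple element divides $\Delta$ on the left and on the right, and
$\Phi_\Delta=\Phi_\CD$ is an equivalence. So all the $\Phi_u$ are
equivalences. They satisfy the defining relations given in (F2).
\end{proof}

{\bf \flushleft Remark.} If $\CA$ is generated by one exceptional object
$E$, then $\Phi_\CA$ is the graded spherical twist along $FE$, in the sense
of \cite{st}. By Lemmas \ref{atoms} and \ref{compose}, each atom acts by a
product of $e-1$ spherical twists.

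\section{Normal forms and faithfulness}
\label{section5}

\begin{theorem}
\label{normalform}
Let $b\in B$ have normal form $w_1\cdots w_m\Delta^k$, and set $w_1:=1$ if
$m=0$. Let $X\in\CD$ and $M:=(FX)\cdot b$. Then $M_i=0$ for all $i<k$, and
$$M_k=0\quad\Longleftrightarrow\quad \supp X\preccurlyeq w_1.$$
\end{theorem}

\begin{proof}
By Lemma \ref{delta}, acting by $\Delta^{\pm1}$ translates the set of
weights of the non-zero components by $\pm1$. So we may assume that $k=0$.
The case $m=0$ is then clear.

Suppose that $M'\in\CT$ vanishes in negative weights. By
(\ref{components}), so does $\Phi_uM'$, and $(\Phi_uM')_0=\Pi'_uM'_0$.
Starting from $FX$, whose component of weight $0$ is $X$, we find that $M$
vanishes in negative weights and that
$$M_0=\Pi'_{w_m}\cdots\Pi'_{w_1}X.$$
The functor $\Pi'_{w_i}$ takes values in $\CD_{\overline{w_i}}$, and the
objects killed by $\Pi'_{w_{i+1}}$ are those of $\CD_{w_{i+1}}$. By Theorem
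\ref{lattice} and the definition of the normal form,
$$\CD_{\overline{w_i}}\cap\CD_{w_{i+1}}
=\CD_{\overline{w_i}\wedge w_{i+1}}=0.$$
Thus, if $\Pi'_{w_1}X$ is non-zero, it remains non-zero under all the
subsequent projections. Hence $M_0=0$ if and only if $X\in\CD_{w_1}$.
\end{proof}

\begin{corollary}
\label{faithful}
The action of $B(e,e,n+1)$ on $\CT$ is faithful. More precisely, if
$(FP_a)\cdot b\simeq FP_a$ for every atom $a$, then $b=1$.
\end{corollary}

\begin{proof}
We have $\supp P_a=a$. Since $w_1\neq\Delta$, some atom is not below $w_1$.
So $k$ is the least weight in which one of the objects $(FP_a)\cdot b$ has a
non-zero component, and $w_1$ is the join of the atoms $a$ for which the
component of weight $k$ vanishes. If all the $FP_a$ are fixed, this gives
$k=0$ and $w_1=1$, that is, $b=1$.
\end{proof}

Applying the same procedure to $w_1^{-1}b$, and so on, one reads the whole
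normal form of $b$ from the action.

\section{The Grothendieck group}
\label{section6}

The space $\Hom^\bullet(FX\langle i\rangle,FY\langle j\rangle)$ equals
$\Hom^\bullet(X,Y)$ when $i=j$, and vanishes when $i<j$. So $\CT$ is
generated by semiorthogonal copies of $\CD$, and
$$K_0(\CT)=K_0(\CD)\otimes\BZ[t,t^{-1}],$$
where $t$ acts by $\langle1\rangle$. By definition of $\Phi_a$, an atom $a$
acts by
$$T_a=1-\Pi_a-t\,\Pi_a\BS.$$
Let $\theta$ be the operator induced by $\Theta$ on $K_0(\CD)$. It commutes
with $T_a$, because $\Theta$ is an autoequivalence preserving $\CD_a$. By
Lemma \ref{atoms} and Proposition \ref{sod}, $K_0(\CD)$ is free of rank
$n+1$ over $\BZ[\theta]/(1+\theta+\dots+\theta^{e-1})$. The letters of any
decomposition of $\Delta$ provide a basis.

Let $V$ be the complex vector space of dimension $n+1$ obtained from
$K_0(\CD)$ by specialising $\theta$ to $\zeta$. Set $v:=-\zeta t$. Then $B$
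acts on $V[v,v^{-1}]$.

\begin{theorem}
\label{burau}
Each atom acts on $V[v,v^{-1}]$ by a pseudo-reflection satisfying
$(T_a-1)(T_a+v)=0$, so the action factors through the Hecke algebra of
$G(e,e,n+1)$. At $v=1$, it is the natural right action of $G(e,e,n+1)$ on
the linear forms on $\BC^{n+1}$.
\end{theorem}

\begin{proof}
Let $\alpha_a\in V$ be the class of $P:=P_a$. The image of $T_a-1$ consists
of multiples of $\alpha_a$. Let $\chi$ be the Euler form. By Serre duality
and Lemma \ref{atoms} (i), with indices modulo $e$,
$$\chi(\Theta^jP,\Pi_a\BS P)=\chi(P,\Theta^jP)=\delta_{j,0}-\delta_{j,1}
=-\chi(\Theta^jP,\Theta P).$$
The form $\chi$ is non-degenerate on $K_0(\CD_a)$, so
$[\Pi_a\BS P]=-\theta[P]$. Hence $T_a\alpha_a=\zeta t\alpha_a=-v\alpha_a$,
which gives the quadratic relation.

Write $\alpha_p$ for the class of $P_p$. By (\ref{shift}), we have
$\alpha_{p+n}-\alpha_{p+n+1}=\zeta(\alpha_p-\alpha_{p+1})$. So
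$X_0:=(\alpha_{p+n}-\zeta\alpha_p)/(1-\zeta)$ does not depend on $p$. Set
$X_j:=X_0-\alpha_j$ for $1\leq j\leq n$. Then
$$\alpha_{in+j}=X_0-\zeta^iX_j,\qquad [P_{p,q}]=\alpha_p-\alpha_q.$$
Thus $X_0,\dots,X_n$ span $V$, and form a basis. We identify them with the
coordinates on $\BC^{n+1}$. By \cite[Lemma 3.7]{bc}, each $\alpha_a$ is then
an equation for the hyperplane of the reflection $s_a\in G(e,e,n+1)$ which
is the image of $a$.

At $v=1$, both $T_a$ and $s_a$ send $\alpha_a$ to $-\alpha_a$. Let $a'$ be
an atom such that $a'a$ is simple, and write $a'a=aa''$. Lemma
\ref{relations} and Serre duality give $\Pi_a\BS P_{a'}=0$. So
$T_a\alpha_{a'}$ is the class of $\Pi'_aP_{a'}$, an object of
$\CD_{aa''}\cap\CD_a^\perp=\CD_{a''}$. It is therefore the unique multiple
of $\alpha_{a''}$ lying in $\alpha_{a'}+\BC\alpha_a$. The image of
$\alpha_{a'}$ under $s_a$ has the same description, because
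$s_{a''}=s_as_{a'}s_a$. A decomposition of $\Delta$ ending with $a$ shows
that $\alpha_a$ and these $\alpha_{a'}$ span $V$. Hence $T_a=s_a$ at $v=1$.
\end{proof}

{\bf \flushleft Remark.} For $n\geq 4$, this linear representation is not
faithful. Indeed, the atoms $a_1,a_{1,2},\dots,a_{n-1,n}$ generate a copy of
the classical braid group on $n+1$ strings (\cite{bmr}). Over $\BC(v)$, it
acts by the Hecke deformation of the permutation representation. This is the
unreduced Burau representation, which has a non-trivial kernel by
\cite{bigelow}.

\end{document}
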